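\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\msf}{\operatorname{msf}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\calP}{\mathcal P}
\newcommand{\Round}{\textup{\textsc{Round}}}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{\bfseries Rounding Half-Integral Forest-BCR Below $3/2$\\[.15em]
via Layer Moves and Cost Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every half-integral feasible point of the bidirected cut
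relaxation for Steiner Forest (Forest-BCR) can be rounded in deterministic
polynomial time with a loss of at most $58/39<1.488$. The earlier guarantees
were $16/9$, by Byrka, Grandoni, and Traub, and $8/5$, by Alimi. Both come from
contracting a densest vertex set, and the density bound behind $8/5$ is tight.

Our algorithm buys a tree inside the support of one root and pays for it partly
with LP mass that the purchase makes redundant elsewhere. When no such purchase
is profitable, it returns a minimum spanning forest of the whole support. A
counting argument at each cost threshold shows that this forest is cheap.

We also construct instances with half-integral optimal LP solutions whose gap
tends to $4/3$, improving the lower bound $5/4$. Since the unrestricted
integrality gap is at least $3/2$, half-integral points are not the worst case
for Forest-BCR.
\end{abstract}

\section{Introduction}

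An instance of \emph{Steiner Forest} consists of an undirected graph with
nonnegative edge costs and a list of vertex pairs, called demands. One seeks a
cheapest edge set that connects each pair. The primal--dual factor
$2$~\cite{AKR95,GW95} stood until the work of Ahmadi, Gholami, Hajiaghayi,
Jabbarzade, and Mahdavi~\cite{AGHJM25}, which Gupta and Traub~\cite{GT26}
simplified and improved to $1.994$. These improvements compare against the
integral optimum.

Less is known about guarantees relative to a linear program. For Steiner Tree,
the bidirected cut relaxation has integrality gap below $2$~\cite{BGT24}, and
indeed at most $1.898$~\cite{PT26}. Byrka, Grandoni, and Traub~\cite{BGT26}
studied its extension to Steiner Forest, Forest-BCR, in which each demand is
distributed fractionally over roots. They showed that its integrality gap lies
between $3/2$ and $2$, and that half-integral points can be rounded with loss
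$16/9$. Alimi~\cite{Ali26} sharpened the analysis of their algorithm to $8/5$.
To our knowledge this is the best previous bound.

\subsection{Main result and structural idea}

\begin{theorem}[Main theorem]\label{thm:main}
There is a deterministic polynomial-time algorithm that takes a Steiner Forest
instance with nonnegative rational costs and a half-integral feasible
Forest-BCR point $(x,z)$, and returns a feasible forest $F$ with
\[
  c(F)\le\frac{58}{39}\,c(x).
\]
\end{theorem}

Following~\cite{Ali26}, call the supremum of $\OPT/c(x)$ over all instances and
all half-integral feasible points of positive cost the \emph{half-integral
rounding gap}. It was known to lie in $[5/4,8/5]$. Theorem~\ref{thm:main}, the
family in Section~\ref{sec:lower}, and the lower bound of~\cite[Thm.~4]{BGT26}
give the following.

\begin{corollary}\label{cor:gap}
The half-integral rounding gap lies in $[4/3,\,58/39]$. In particular, it is
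strictly smaller than the integrality gap of Forest-BCR.
\end{corollary}

We view $2x$ as a collection of rooted digraphs, called \emph{layers}, in which
every demand is served twice. A spanning forest of their union is expensive
only if many parts of the layers have no entering arc. Two kinds of such parts
matter, and each can be exploited.
\begin{itemize}[leftmargin=1.8em,itemsep=.2em]
\item A \emph{leaf} has one leaving arc. The demands that use this arc are also
served by other layers. Buying one of those layers allows arcs of the first
layer to be deleted.
\item A \emph{fork} has two leaving arcs. Buying a suitable tree through one of
them allows the other to be deleted.
\end{itemize}
Since costs are arbitrary, we count leaves and forks after contracting the arcs
of cost at most $\theta$, and integrate over $\theta$.

\subsection{Why the ratio is \texorpdfstring{$58/39$}{58/39}}

Let $A$ be the multiset of arcs of $2x$. We aim for cost $\gamma\,c(A)$, which
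gives ratio $2\gamma$. The algorithm has three types of moves. If none is
profitable, we obtain three linear inequalities on the numbers of leaves,
forks, and cycles (Lemma~\ref{lem:stuck}). A separate inequality bounds the
cost of a minimum spanning forest by $c(A)/2$ plus a weighted sum of the same
quantities (Lemma~\ref{lem:count}).

The two moves that buy whole layers already give $\gamma=3/4$, that is, ratio
$3/2$. The third move handles forks at a lower price, and balancing the weights
then gives $\gamma=29/39$.

\subsection{Relation to the previous proofs}

The algorithm of~\cite{BGT26} pays for a tree using only the LP mass inside
the vertex set that the tree spans. Alimi proves that a set of density $5/8$
always exists, and gives a family showing that $5/8$ cannot be
raised~\cite{Ali26}. Our moves also collect mass from outside the contracted
set. On that family, with unit costs, one move buys five arcs of $A$ and
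removes nine.

Several ingredients have precedents. Contracting a component and charging it
to the edges that become redundant is the method of Byrka, Grandoni,
Rothvo\ss, and Sanit\`a~\cite{BGRS13} and of Goemans, Olver, Rothvo\ss, and
Zenklusen~\cite{GORZ12} for Steiner Tree. Changing a root by reversing a flow
comes from~\cite[Lem.~2]{BGT26}. Writing circuit rank as excess outdegree, and
reading the assignment of a demand off a cut with two edges, follow
\cite[Sec.~3]{Ali26}. The new parts are the three moves, their analysis at all
thresholds at once, and the counting lemma that combines them.

\subsection{Lower bound and scope}

The lower-bound family is a chain that extends the six-vertex instance
of~\cite{BGT26} with gap $5/4$. Its half-integral points are optimal for the LP.

We do not determine the half-integral rounding gap exactly. We also do not
decide whether the unrestricted gap is below $2$. Optimal LP solutions need not
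be half-integral, so Theorem~\ref{thm:main} is not an approximation algorithm
for general instances.

\subsection{Organization}

Section~\ref{sec:model} sets up layered systems and states the algorithm.
Section~\ref{sec:moves} describes the moves. Section~\ref{sec:count} proves the
counting lemma and Theorem~\ref{thm:main}. Section~\ref{sec:lower} gives the
lower bound. Appendix~\ref{app:normal} contains the proofs about normalization.

\section{Forest-BCR, normalization, and contraction}\label{sec:model}

\subsection{The relaxation and terminology}

Let $G=(V,E)$ have costs $c\ge0$, and let $\calP$ be a list of pairs of
distinct vertices. Let $\vec E$ contain both orientations of each edge, each
with the cost of that edge. Forest-BCR minimizes
$c(x)=\sum_{r\in V}\sum_{a\in\vec E}c_ax^r_a$ over $x,z\ge0$ subject to
\begin{align*}
  \sum_{r\in V}z^r_P&=1 &&(P\in\calP),\\
  x^r(\delta^+(S))&\ge z^r_P
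  &&(r\in V,\ P\in\calP,\ S\subseteq V\setminus\{r\},\ S\cap P\ne\varnothing).
\end{align*}
A point is \emph{half-integral} if $2x$ and $2z$ are integral. A vertex set
\emph{separates} a demand if it contains exactly one of its endpoints.

\subsection{Layered systems}

A \emph{layered system} consists of a vertex set $V$, a multiset $A$ of arcs
with nonnegative costs, and a list of demands. The arcs are partitioned into
digraphs called \emph{layers}, and each layer has a root. Different layers may
share vertices, including roots. Each demand is assigned to two layers, which
may coincide. We always require the following condition.
\begin{enumerate}[label=(F),leftmargin=2.6em]
\item If a demand is assigned $k\in\{1,2\}$ times to a layer $D$ with root $r$,
then each of its endpoints other than $r$ has $k$ arc-disjoint paths to $r$
in $D$.
\end{enumerate}
A demand assigned to $D$ is a \emph{demand of $D$}. A demand assigned to two
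different layers is \emph{shared} by them. We write $H$ for the undirected
multigraph underlying $(V,A)$. A \emph{solution} is a subset of $A$ that
connects every demand in $H$. Connectivity, bridges, and spanning trees always
refer to underlying undirected graphs.

A half-integral point gives a layered system. For each root $r$, form a layer
with $\min\{2x^r_a,2\}$ copies of every arc $a$, and assign $P$ to it $2z^r_P$
times. Menger's theorem gives (F), and
\begin{equation}\label{eq:start}
  c(A)\le2c(x).
\end{equation}

To \emph{contract} a vertex set is to identify its vertices in all layers,
delete loops, and discard demands whose endpoints now coincide. This preserves
(F), because arc-disjoint paths become arc-disjoint walks.

We use two consequences of (F). First, suppose that $X$ separates a demand
assigned $k$ times to a layer $D$ with root $r$. Then
\begin{equation}\label{eq:cut}
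  |\delta^+_D(X)|\ge k\ \text{ if } r\notin X,
  \qquad
  |\delta^-_D(X)|\ge k\ \text{ if } r\in X.
\end{equation}
Second, a bridge that no demand needs can be removed.

\begin{lemma}[Cutting a bridge]\label{lem:bridge}
Let $D$ be a layer with root $r$, and let $X\subseteq V(D)\setminus\{r\}$.
Suppose that no arc of $D$ enters $X$, that $(u,v)$ is the only arc of $D$
leaving $X$, and that $X$ separates no demand of $D$. Delete $(u,v)$, make
$D[X]$ a new layer with root $u$, and move to it the demands of $D$ that lie
in $X$. Then \textup{(F)} still holds.
\end{lemma}

\begin{proof}
A demand inside $X$ is assigned to $D$ only once, and the paths of its
endpoints reach $u$ within $X$. Paths starting outside $X$ never enter $X$.
\end{proof}

\subsection{Normalization}

A layered system is \emph{normalized} if it has the following properties.
\begin{enumerate}[label=(N\arabic*),leftmargin=3em,itemsep=.15em]
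\item Deleting any arc violates (F).
\item For every bridge of a layer $D$, some demand of $D$ has its endpoints on
different sides of the bridge.
\item Every $X\subseteq V$ with $H[X]$ connected and $1\le|\delta_H(X)|\le2$
separates a demand.
\end{enumerate}
We discard layers without arcs, and $V(D)$ denotes the set of endpoints of the
arcs of $D$.

\begin{lemma}[Normalization]\label{lem:normal}
A layered system can be transformed in polynomial time into a normalized one,
without increasing the number of arcs or their total cost. Any solution of the
new system yields, in polynomial time, a solution of the old one that costs no
more.
\end{lemma}

Fix a layer $D$ with root $r$. A vertex of $D$ is \emph{strong} if it is $r$ or
has two arc-disjoint paths to $r$. Otherwise it is \emph{weak}. A \emph{core
vertex} is one that can be reached in $D$ from a strong vertex; this includes
the strong vertices. An arc is a \emph{core arc} if its tail is a core vertex,
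and is \emph{pendant} otherwise. Every path that starts at a core vertex uses
only core arcs.

\begin{lemma}[Shape of a layer]\label{lem:shape}
In a normalized system, every layer $D$ has these properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=.1em]
\item Every arc lies on a path ending at the root. In particular, $D$ is
connected.
\item Every weak vertex has outdegree one.
\item If all core vertices are identified, the pendant arcs form a spanning
tree directed toward the identified vertex. Each pendant arc is a bridge of $D$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:normal}.

Start with a core arc, and keep following the unique outgoing arc as long as
the current head is weak. By (i) and (ii), this ends with an arc whose head is
strong, the \emph{last arc}. The core arcs with a common last arc form a
\emph{component}, whose \emph{sink} is the head of that arc. Components are
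connected, and they partition the core arcs.

\subsection{Thresholds, pieces, and clusters}

Fix a normalized system and a threshold $\theta\ge0$. An arc is \emph{light} if
its cost is at most $\theta$, and \emph{heavy} otherwise. The \emph{clusters}
are the vertex sets of the connected components of $H$ restricted to the light
arcs. The \emph{pieces} of a layer $D$ are defined in the same way, using only
the vertices and light arcs of $D$. Each piece lies in one cluster. A piece
remembers its layer, and it is a \emph{root piece} if it contains the root of
that layer.

For a piece $Y$ of $D$, let $\inn(Y)$ and $\out(Y)$ count the heavy arcs of $D$
with head in $Y$ and with tail in $Y$, respectively. A heavy arc with both ends
in $Y$ counts toward both. Define
\[
  \ex(Y)=\begin{cases}
    \out(Y)&\text{if $Y$ is a root piece},\\
    \out(Y)-1&\text{otherwise}.
  \end{cases}
\]
By Lemma~\ref{lem:shape}(i), $\ex(Y)\ge0$. Let $m$ be the number of heavy arcs,
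and let $\beta=\sum_Y\ex(Y)$, summed over the pieces of all layers.

These quantities depend on $\theta$. For any such quantity $f$, write
$\tot f=\int_0^\infty f(\theta)\,d\theta$. Thus $\tot m=c(A)$. Let $\msf(M)$ be
the cost of a minimum spanning forest of a multigraph $M$. Kruskal's algorithm
gives
\begin{equation}\label{eq:kruskal}
  \msf(M)=\int_0^\infty\bigl(\kappa_\theta(M)-\kappa(M)\bigr)\,d\theta,
\end{equation}
where $\kappa(M)$ and $\kappa_\theta(M)$ count the connected components of $M$
and of its light spanning subgraph.

The pieces of $D$ contribute to $\beta$ the number of heavy arcs of $D$ minus
$\kappa_\theta(D)-1$. Hence
\begin{equation}\label{eq:beta}
  \tot\beta=\sum_D\bigl(c(D)-\msf(D)\bigr).
\end{equation}
Let $N$ count the clusters that contain an endpoint of a heavy arc. Every other
cluster is a connected component of $H$, so
\begin{equation}\label{eq:msf}
  \msf(H)\le\tot N.
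\end{equation}

\subsection{The rounding procedure}

Put $\gamma=29/39$. A \emph{move} buys a connected arc set, contracts its
vertices, and deletes or reverses some further arcs, producing a new layered
system. Its \emph{price} is the cost of the arcs bought. Its \emph{saving} is a
specified lower bound on the decrease of $c(A)$. The move is \emph{profitable}
if its price is at most $\gamma$ times its saving. Section~\ref{sec:moves}
defines two moves for each layer and one for each component.

\medskip
\noindent\textbf{Procedure \Round.}
\begin{enumerate}[leftmargin=2.1em,itemsep=.1em,topsep=.25em]
\item Normalize the system. If no demand remains, return the empty set.
\item If some move is profitable, apply it and recurse. Return the arcs bought
together with the recursive solution.
\item Otherwise return a minimum spanning forest of $H$.
\end{enumerate}
In each case the returned solution is lifted through the normalization using
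Lemma~\ref{lem:normal}.

\section{Leaves, forks, and three moves}\label{sec:moves}

Throughout this section the system is normalized. Consider a nonroot piece $Y$
of a layer $D$ with $\inn(Y)=0$, so that no arc of $D$ enters $Y$. We call $Y$ a
\emph{leaf} if $\out(Y)=1$, and a \emph{fork} if $\out(Y)=2$.

All vertices of a leaf $Y$ are weak. Since no arc enters $Y$, none is a core
vertex, and the arc leaving $Y$ is pendant. By (N2), $Y$ separates a demand of
$D$. By~\eqref{eq:cut}, every such demand is shared with another layer. We call
these other layers the \emph{partners} of $Y$.

A partner $D'$ gives $Y$ credit $1$ if $Y$ is the only leaf of $D$ with partner
$D'$, and credit $1/2$ otherwise. Let $\rho(Y)$ be the total credit of $Y$. We
use four more counters, taken over all layers:
\begin{align*}
  L&=\#\{\text{leaves}\},&
  L_1&=\#\{\text{leaves with exactly one partner}\},\\
  \Phi&=\#\{\text{forks}\},&
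  R&=\textstyle\sum_{Y\text{ leaf}}\rho(Y).
\end{align*}

\subsection{Buying a layer}

Both moves for a layer $D'$ buy a minimum spanning tree of $D'$ and contract
$V(D')$. All arcs and all demands of $D'$ disappear. The moves differ in what
they delete from each other layer $D$.

\begin{description}[leftmargin=1.8em,itemsep=.3em]
\item[Pruning.] Delete a pendant arc of $D$ if every demand of $D$ with
endpoints on different sides of that arc is shared with $D'$.
\item[Exchange.] Take the tree of pendant arcs from Lemma~\ref{lem:shape}(iii).
Identify all endpoints of demands shared by $D$ and $D'$. Keep a minimum
spanning tree of the resulting multigraph, direct it toward the vertex that
represents the core, and delete the remaining pendant arcs.
\end{description}

Let $g_{\rm pr}(D')$ and $g_{\rm ex}(D')$ be the total cost deleted from other
layers by the two moves. Both have price $\msf(D')$. Their savings are
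$c(D')+g_{\rm pr}(D')$ and $c(D')+g_{\rm ex}(D')$.

\begin{lemma}[Layer moves]\label{lem:layer}
Both moves produce layered systems, and
\[
  \sum_{D'}g_{\rm pr}(D')\ge\tot{L_1},
  \qquad
  \sum_{D'}g_{\rm ex}(D')\ge\tot R.
\]
\end{lemma}

\begin{proof}
\emph{Pruning.} First discard the demands of $D'$. Then remove the chosen arcs
one at a time using Lemma~\ref{lem:bridge}, and finally contract $V(D')$. Each
step preserves (F).

At any threshold, the heavy arc leaving a leaf with only one partner is deleted
by the pruning move of that partner. Different leaves have different arcs.
Integrating over $\theta$ gives the first inequality.

\smallskip
\emph{Exchange.} The required identifications take place when $V(D')$ is
contracted. Core arcs are neither deleted by the exchange nor reversed, so
strong vertices keep their paths. Every other vertex reaches a core vertex
along the new tree, and from there reaches the root. Thus (F) holds.

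Fix $D$, $D'$, and $\theta$. Contract the light arcs in the tree of pendant
arcs of $D$. Every leaf of $D$ becomes a separate node. Suppose that $D'$ is a
partner of $t\ge1$ leaves of $D$, and let $t'$ be the number of nodes containing
an endpoint of a demand shared with $D'$. Then $t'\ge t$. Also $t'\ge2$, because
each of these leaves separates a shared demand.

Identifying the $t'$ nodes lowers the number of light components by $t'-1$.
By~\eqref{eq:kruskal}, threshold $\theta$ therefore contributes
$t'-1\ge\max\{t-1,1\}$ to the cost deleted from $D$. This covers the credit that
$D'$ gives to leaves of $D$, which is $1$ for $t=1$ and $t/2$ for $t\ge2$. Sum
over $D$ and $D'$, and integrate.
\end{proof}

\subsection{Buying a component}

The third move rests on the following lemma, which does not need
normalization.

\begin{lemma}[Detachment]\label{lem:detach}
Let $D$ be a digraph with root $r$. Let $Y\subseteq V(D)\setminus\{r\}$ have no
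entering arc and exactly two leaving arcs $e,f$. Let $u\in Y$ and $w\notin Y$ be
strong. Take two arc-disjoint paths from $u$, one ending with $e$ and one with
$f$. Reverse them, delete $e$ and $f$, and identify $u$ with $w$. Then, for
$k\le2$, every vertex that had $k$ arc-disjoint paths to $r$ still has them.
\end{lemma}

\begin{proof}
Paths that start outside $Y$ avoid $Y$ and are unaffected. This includes the
paths of $w$.

Suppose that $v\in Y$ had $k$ paths, and let $v\in S\subseteq Y\setminus\{u\}$.
Originally at least $k$ arcs left $S$. Each reversed path starts and ends
outside $S$, so the reversal does not change this number. Afterwards $e$ and
$f$ point into $Y$, so all arcs leaving $S$ lie inside $Y$. By Menger's theorem,
$v$ has $k$ arc-disjoint paths to $u$ inside $Y$. Append $k$ paths from $w$
to $r$.
\end{proof}

\begin{lemma}[Component moves]\label{lem:component}
For each component $K$, one can compute in polynomial time a move that buys $K$
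and has saving $c(K)+g(K)$, where
\[
  \sum_Kg(K)\ge2\tot\Phi.
\]
\end{lemma}

\begin{proof}
\emph{Forks and components.} Let $Y$ be a fork of a layer $D$. It contains a
strong vertex. Otherwise exactly $|Y|$ arcs of $D$ would have their tail in $Y$,
at least $|Y|-1$ of them would be light, and $\out(Y)\le1$.

The two arc-disjoint paths of this strong vertex use the two arcs leaving $Y$.
Both are therefore core arcs. They lie in different components, since otherwise
the paths would share a last arc. Let $K$ be one of these two components. The
last strong vertex that the corresponding path visits before leaving $Y$ is a
vertex of $K$. The sink of $K$ lies outside $Y$, since no arc enters $Y$.

\smallskip
\emph{Choosing the arcs to delete.} Fix a component $K$ of $D$ with sink $w$.
Let $\mathcal F$ be the family of vertex sets that are forks of $D$ at some
threshold and have a leaving arc in $K$. Pieces only merge as $\theta$ grows,
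so $\mathcal F$ is laminar. For $Y\in\mathcal F$, let $f_Y$ be its leaving arc
outside $K$, and let $I_Y$ be the set of thresholds at which $Y$ is a fork.

List the strong vertices of $K$ as $u_1,u_2,\dots$. Let $\mathcal C_i$ consist
of the members of $\mathcal F$ that contain $u_i$ but no earlier $u_j$. The
$\mathcal C_i$ are chains, and by the first paragraph they partition
$\mathcal F$. Ignore the empty chains, and let $Y_i$ be the largest member of
$\mathcal C_i$. Put
\[
  g(K)=\sum_i c(f_{Y_i}).
\]
The sets $I_Y$ with $Y\in\mathcal C_i$ are pairwise disjoint. They all lie in
$[0,c(f_{Y_i}))$, because a smaller piece occurs at a smaller threshold. Hence
$g(K)$ is at least the total length of the sets $I_Y$, $Y\in\mathcal F$. Each
fork is counted for two components, so $\sum_Kg(K)\ge2\tot\Phi$.

\smallskip
\emph{Performing the move.} Apply Lemma~\ref{lem:detach} to $Y_i$, $u_i$, and
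$w$, in increasing order of $i$. We check that step $i$ preserves the hypotheses
for every $j>i$.

The set $Y_j$ contains neither $u_i$ nor $w$, and no arc enters it. The paths
reversed in step $i$ therefore avoid $Y_j$. That step changes no arc with tail
in $Y_j$ and creates no arc entering $Y_j$. In particular,
$f_{Y_i}\ne f_{Y_j}$. The vertices $u_j$ and $w$ remain strong by the lemma.

All vertices identified so far belong to $K$. We finish by contracting $V(K)$.
The result satisfies (F), and it contains neither the arcs of $K$ nor the arcs
$f_{Y_i}$. Only one threshold needs to be examined between consecutive arc
costs, so the construction takes polynomial time.
\end{proof}

\subsection{When no move is profitable}

\begin{lemma}\label{lem:stuck}
If a normalized system has no profitable move, then
\begin{align}
  \tot\beta+\gamma\tot{L_1}&\le(1-\gamma)\,c(A),\label{eq:one}\\
  \tot\beta+\gamma\tot{R}&\le(1-\gamma)\,c(A),\label{eq:two}\\
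  2\gamma\tot\Phi+(1-\gamma)\tot L&\le(1-\gamma)\,c(A).\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
For each layer $D$ we have $\msf(D)>\gamma\bigl(c(D)+g_{\rm pr}(D)\bigr)$, that
is,
\[
  c(D)-\msf(D)+\gamma\,g_{\rm pr}(D)<(1-\gamma)\,c(D).
\]
Sum over $D$, and apply~\eqref{eq:beta} and Lemma~\ref{lem:layer}. This
gives~\eqref{eq:one}. The exchange moves give~\eqref{eq:two} in the same way.

For each component we have $\gamma\,g(K)<(1-\gamma)\,c(K)$. Components contain
only core arcs. Each leaf has its own heavy pendant arc, so the pendant arcs
cost at least $\tot L$. Hence $\sum_Kc(K)\le c(A)-\tot L$, and
Lemma~\ref{lem:component} gives~\eqref{eq:three}.
\end{proof}

\section{Counting clusters and the \texorpdfstring{$58/39$}{58/39} theorem}
\label{sec:count}

It remains to bound $N$ by the quantities that Lemma~\ref{lem:stuck} controls.

\begin{lemma}[Cluster count]\label{lem:count}
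Let $w_\beta,w_\Phi,w_0,w_1,w_2$ be nonnegative numbers with
\begin{equation}\label{eq:weights}
\begin{gathered}
  w_\beta\ge\tfrac12,\qquad w_\beta+w_\Phi\ge1,\\
  w_0+w_1+\tfrac12w_2\ge\tfrac12,\qquad
  w_0+w_2\ge\tfrac13,\qquad
  w_0+2w_2\ge\tfrac12.
\end{gathered}
\end{equation}
Then, in a normalized system and at every threshold,
\[
  N\le\frac m2+w_\beta\beta+w_\Phi\Phi+w_0L+w_1L_1+w_2R.
\]
\end{lemma}

\begin{proof}
We distribute the right-hand side among the pieces. A piece $Y$ receives
$\inn(Y)/2+w_\beta\ex(Y)$. A fork receives an additional $w_\Phi$. A leaf
receives an additional $w_0+w_2\rho(Y)$, and a further $w_1$ if it has exactly
one partner. By~\eqref{eq:weights}, every leaf receives at least $1/3$, and a
leaf with one partner receives at least $1/2$.

Let $B$ be a cluster containing an endpoint of a heavy arc. We show that the
pieces in $B$ receive at least $1$ in total.

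Call a layer \emph{trivial} if it has no heavy arc. Such a layer is a single
piece. Call the pieces of all other layers \emph{active}. Then $B$ contains an
active piece. An active root piece $Y$ has $\inn(Y)\ge1$: take a path to the
root through a heavy arc, and consider its last heavy arc.

Let $h$ be the number of heavy arcs with head in $B$. If $h\ge2$, we are done.
Suppose next that some piece $Y\subseteq B$ has $\ex(Y)\ge1$.
\begin{itemize}[leftmargin=1.8em,itemsep=.1em]
\item If $h=1$, then $B$ receives at least $1/2+w_\beta\ge1$.
\item If $h=0$, then $Y$ is not a root piece. Either it is a fork and receives
$w_\beta+w_\Phi\ge1$, or $\ex(Y)\ge2$ and it receives at least $2w_\beta\ge1$.
\end{itemize}
We may thus assume that $h\le1$ and that $\ex(Y)=0$ for all pieces in $B$. Every
active piece in $B$ with $\inn(Y)=0$ is then a leaf. Let $k$ be the number of
leaves in $B$.

\smallskip
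\noindent\emph{Case 1: $h=0$.}
The active pieces in $B$ are its $k\ge1$ leaves, and $\delta_H(B)$ consists of
their $k$ leaving arcs. If $k\ge3$, we are done. Otherwise, by (N3), $B$
separates a demand.

Let $P$ be any demand separated by $B$, with endpoint $v\in B$. A layer to which
$P$ is assigned has an arc in $\delta_H(B)$, by~\eqref{eq:cut}. So $v$ lies in
an active piece of that layer, which is a leaf. Hence $v$ is weak there, and $P$
is assigned to two different layers. It follows that $k=2$, that the two leaves
$Y_1,Y_2$ belong to different layers $D_1,D_2$, and that every demand separated
by $B$ is shared by $D_1$ and $D_2$.

The only piece of $D_1$ in $B$ is $Y_1$. A demand of $D_1$ separated by $Y_1$ is
therefore separated by $B$. Thus $D_2$ is the only partner of $Y_1$, and
symmetrically $D_1$ is the only partner of $Y_2$. Each leaf receives at least
$1/2$.

\smallskip
\noindent\emph{Case 2: $h=1$.}
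The active pieces in $B$ are its $k$ leaves and one piece $Z$ with $\inn(Z)=1$.
The piece $Z$ receives $1/2$. If $k\ge2$, the leaves supply the rest.

Suppose that $k=0$. The heavy arc with head in $Z$ cannot have its tail in $Z$.
Indeed, $\ex(Z)=0$ means that $Z$ is a root piece with $\out(Z)=0$, or a nonroot
piece whose only outgoing heavy arc must leave it. As $Z$ is the only active
piece in $B$, the cut $\delta_H(B)$ consists of one entering arc and at most
one leaving arc, all in the layer of $Z$. By (N3), $B$ separates a demand.
By~\eqref{eq:cut}, this demand is assigned twice to the layer of $Z$, and so
needs two entering arcs or two leaving arcs. This is a contradiction.

Finally, suppose that $k=1$, and let the leaf $Y$ belong to the layer $D$. If
$Y$ has one partner, it receives at least $1/2$. Assume that it has at least
two. Every partner has a vertex in $Y$, and hence a piece in $B$. That piece is
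either $Z$ or a whole trivial layer. So at least one partner is trivial and
lies inside $B$.

Take a demand that $D$ shares with this partner and that $Y$ separates. Its
second endpoint lies in $B$, in a piece of $D$ other than $Y$. That piece is
active, so it is $Z$. Thus $Z$ belongs to $D$, and consequently \emph{all}
partners of $Y$ are trivial and lie inside $B$. Any other leaf of $D$ with one
of these partners would also lie in $B$, and there is none. Each partner
therefore gives $Y$ credit $1$. Hence $\rho(Y)\ge2$, and $Y$ receives at least
$w_0+2w_2\ge1/2$.
\end{proof}

\begin{theorem}[Spanning forest bound]\label{thm:forest}
If a normalized system has no profitable move, then $\msf(H)\le\gamma\,c(A)$.
\end{theorem}

\begin{proof}
Choose
\begin{gather*}
  w_0=\frac1{36},\qquad w_1=\frac{23}{72},\qquad w_2=\frac{11}{36},\\
  w_\beta=\frac{w_1+w_2}{\gamma}=\frac{195}{232},\qquad
  w_\Phi=\frac{2\gamma w_0}{1-\gamma}=\frac{29}{180}.
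\end{gather*}
These satisfy~\eqref{eq:weights}, since $w_\beta>1/2$ and
\[
  w_\beta+w_\Phi=\frac{10457}{10440},\quad
  w_0+w_1+\frac{w_2}2=\frac12,\quad
  w_0+w_2=\frac13,\quad
  w_0+2w_2=\frac{23}{36}.
\]
Multiply \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:three} by $w_1/\gamma$,
$w_2/\gamma$, and $w_0/(1-\gamma)$, respectively, and add them. This gives
\[
  w_\beta\tot\beta+w_\Phi\tot\Phi+w_0\tot L+w_1\tot{L_1}+w_2\tot R
  \le\bigl((1-\gamma)w_\beta+w_0\bigr)c(A).
\]
Now integrate Lemma~\ref{lem:count} and use~\eqref{eq:msf}:
\[
  \msf(H)\le\Bigl(\frac12+\frac{25}{116}+\frac1{36}\Bigr)c(A)
  =\frac{194}{261}\,c(A)\le\frac{29}{39}\,c(A).\qedhere
\]
\end{proof}

For comparison, take $\gamma=3/4$ and
$(w_\beta,w_\Phi,w_0,w_1,w_2)=(1,0,0,\frac38,\frac38)$. The same calculation
then uses only \eqref{eq:one} and \eqref{eq:two}. This is the ratio $3/2$
obtained from layer moves alone.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
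We show by induction on $|A|$ that \Round\ returns a solution of cost at most
$\gamma\,c(A)$. By Lemma~\ref{lem:normal}, we may assume that the system is
normalized. The claim is clear if no demand remains.

Suppose that a profitable move is applied, leaving the arc set $A'$. Then
$|A'|<|A|$. The purchased arcs connect the contracted vertex set, so together
with the recursive solution they form a solution. Its cost is at most
\[
  \gamma\bigl(c(A)-c(A')\bigr)+\gamma\,c(A')=\gamma\,c(A).
\]
If no move is profitable, the spanning forest is a solution by (F), and
Theorem~\ref{thm:forest} bounds its cost.

Apply this to the system obtained from $(x,z)$. Replace the returned arcs by
their edges in $G$, and remove duplicates and cycles. By~\eqref{eq:start}, the
resulting forest costs at most $2\gamma\,c(x)=\frac{58}{39}c(x)$.

The initial system has polynomial size, and there are at most $|A|$ recursive
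calls. Each call normalizes once and evaluates at most $3|A|$ moves. Every arc
cost that occurs is a sum of at most $|A|$ input costs. The running time is
therefore polynomial.
\end{proof}

\section{The half-integral gap is at least \texorpdfstring{$4/3$}{4/3}}
\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $n\ge1$ there is a unit-cost instance with $\OPT=4n+1$ for which
Forest-BCR has a half-integral optimal solution of cost $3n+1$.
\end{theorem}

\begin{proof}
\emph{Construction.}
The vertices are $a_j,b_j$ for $1\le j\le n$ and $s_i,t_i$ for $0\le i\le n$.
The demands are all pairs $\{a_j,b_j\}$ and $\{s_i,t_i\}$. For $1\le i\le n-1$,
the layer with root $t_i$ consists of the two paths
\[
  s_i\to a_i\to a_{i+1}\to t_i,
  \qquad
  s_i\to b_i\to b_{i+1}\to t_i.
\]
The layer with root $t_0$ consists of $s_0\to a_1\to t_0$ and
$s_0\to b_1\to t_0$. The layer with root $t_n$ consists of $s_n\to a_n\to t_n$
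and $s_n\to b_n\to t_n$. The graph consists of the edges underlying these arcs,
each of cost one.

\smallskip
\emph{Feasibility.}
Give each listed arc value $1/2$ for the root of its layer. Assign
$\{s_i,t_i\}$ entirely to $t_i$. Assign $\{a_j,b_j\}$ with value $1/2$ to each
of $t_{j-1}$ and $t_j$. The listed paths and their final segments carry the
required flows. The cost is $3(n-1)+4=3n+1$.

\smallskip
\emph{Optimality.}
In any feasible point, a cut separating a demand $P$ carries total mass at
least $\sum_rz^r_P=1$, counting both directions. Consider the $2(n+1)$ cuts
around the vertices $s_i$ and $t_i$, and the $n-1$ cuts
$\{a_ia_{i+1},\,b_ib_{i+1}\}$. Each cut with index $i$ separates $\{s_i,t_i\}$,
and the cuts are pairwise edge-disjoint. So the LP value is at least $3n+1$.

\smallskip
\emph{Integral cost.}
In a feasible forest, $a_j$ and $b_j$ lie in one tree $T_j$. For
$1\le i\le n-1$, the vertex $s_i$ has an edge to $T_i$ and the vertex $t_i$ has
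an edge to $T_{i+1}$. Since $s_i$ and $t_i$ are connected, $T_i=T_{i+1}$. The
vertices $s_0,t_0,s_n,t_n$ attach to this common tree as well. Thus the feasible
forests are exactly the spanning trees on the $4n+2$ vertices.
\end{proof}

The ratio $(4n+1)/(3n+1)$ tends to $4/3$, which completes the proof of
Corollary~\ref{cor:gap}. The case $n=1$ is the instance of~\cite{BGT26} with
gap $5/4$.

\section{Conclusion}

Charging a purchase to mass outside the contracted set takes half-integral
rounding past the density barrier at $8/5$, and past $3/2$. The half-integral
rounding gap now lies between $4/3$ and $58/39$. We know no example above
$4/3$, and we have no reason to believe that $58/39$ is tight. Our analysis
takes no credit for pruning the final spanning forest. It also takes none for
the cycles that a layer move creates among the core arcs of other layers.

Half-integrality enters in two main places. Each demand has at most two layers,
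and weak vertices have outdegree one. Neither property has an immediate
counterpart for general points, and it remains open whether the integrality gap
of Forest-BCR is below $2$.

\begin{thebibliography}{99}
\bibitem{AKR95}
A.~Agrawal, P.~N. Klein, and R.~Ravi.
When trees collide: An approximation algorithm for the generalized Steiner
problem on networks.
\emph{SIAM J. Comput.} 24(3):440--456, 1995.

\bibitem{AGHJM25}
A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi.
Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner
Forest. In \emph{FOCS}, pages 373--444, 2025.

\bibitem{Ali26}
M.~Alimi.
An $8/5$ rounding for half-integral Forest-BCR via root supports and circuit
rank. arXiv:2608.21739, 2026.

\bibitem{BGRS13}
J.~Byrka, F.~Grandoni, T.~Rothvo\ss, and L.~Sanit\`a.
Steiner tree approximation via iterative randomized rounding.
\emph{J. ACM} 60(1), 2013.

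\bibitem{BGT24}
J.~Byrka, F.~Grandoni, and V.~Traub.
The bidirected cut relaxation for Steiner Tree has integrality gap smaller
than 2. In \emph{FOCS}, pages 730--753, 2024.

\bibitem{BGT26}
J.~Byrka, F.~Grandoni, and V.~Traub.
On the bidirected cut relaxation for Steiner Forest.
\emph{Math. Program.}, 2026. Preliminary version in \emph{IPCO} 2025;
arXiv:2412.06518.

\bibitem{GORZ12}
M.~X. Goemans, N.~Olver, T.~Rothvo\ss, and R.~Zenklusen.
Matroids and integrality gaps for hypergraphic Steiner tree relaxations.
In \emph{STOC}, 2012. arXiv:1111.7280.

\bibitem{GW95}
M.~X. Goemans and D.~P. Williamson.
A general approximation technique for constrained forest problems.
\emph{SIAM J. Comput.} 24(2):296--317, 1995.

\bibitem{GT26}
A.~Gupta and V.~Traub.
Steiner Forest: A simplified better-than-2 approximation.
In \emph{STOC}, pages 943--954, 2026.

\bibitem{Lov73}
L.~Lov\'asz.
Connectivity in digraphs.
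\emph{J. Combin. Theory Ser. B} 15:174--177, 1973.

\bibitem{PT26}
P.~Paschmanns and V.~Traub.
The bidirected cut relaxation for Steiner Tree: Better integrality gap bounds
and the limits of moat growing. arXiv:2602.19879, 2026.
\end{thebibliography}

\appendix

\section{Deferred proofs on normalization}\label{app:normal}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Repeatedly repair the first violated property, as described below. Each repair
removes at least one arc, so there are at most $|A|$ repairs.

If (N1) fails, delete an unnecessary arc. Such an arc can be found by
maximum-flow computations.

Suppose that (N1) holds and (N2) fails. Every arc then lies on a path to the
root of its layer, so the offending bridge points toward the root. Apply
Lemma~\ref{lem:bridge}. After either of these two repairs, a solution of the
new system is already a solution of the old one.

Suppose that $X$ violates (N3). It is a connected component of $H$ after at most
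two arcs are removed, so it can be found by enumeration. If
$\delta_H(X)=\{f\}$, contract $f$. If $\delta_H(X)=\{e,f\}$, add $c_f$ to the
cost of $e$ and contract $f$. The total cost does not increase.

Let $F'$ be a solution of the new system. If $e\in F'$, then $F'\cup\{f\}$
solves the old system at the same cost. Otherwise the two sides of the cut meet
in $F'$ only at the contracted vertex. Each demand has both endpoints on one
side, so a simple path connecting them in $F'$ uses only arcs of that side.
This is also a path in the old system. Hence $F'$ itself is a solution there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
(i) Fix paths witnessing (F). An arc on none of them could be deleted, contrary
to (N1).

(ii) This is a special case of a theorem of Lov\'asz~\cite{Lov73}; we give a
direct proof. Let $v$ be weak. By Menger's theorem and (i), some set $X$ with
$v\in X$ and $r\notin X$ has exactly one leaving arc $a$. Every vertex of $X$
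reaches the tail of $a$ within $X$. Choose a spanning tree $T$ of $D[X]$ directed
toward that tail.

In a family of arc-disjoint paths to $r$, at most one path meets $X$. From its
first vertex in $X$, that path can be rerouted along $T$ to $a$, after which it
never returns to $X$. By (N1), the only arcs with tail in $X$ are therefore $a$
and the arcs of $T$. Thus $v$ has outdegree one.

(iii) Every noncore vertex is weak, so it has exactly one outgoing arc. By (i),
following these arcs leads to a core vertex. This gives the stated tree. Both
ends of every core arc are core vertices, so no core arc meets the subtree
below a pendant arc. That pendant arc is therefore a bridge of $D$.
\end{proof}

\end{document}
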